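\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\sums}{\sideset{}{^*}\sum}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
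\newtheorem*{remarks}{Remarks}

\title[Modularity for Bailey pairs of theta type]{On the modularity problem of Andrews, Dixit, Schultz, and Yee for arbitrary Bailey pairs of theta type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Jennings-Shaffer, and Mahlburg found a weight one modular completion for the overpartition function $\bar P_\omega(q)$. This function is attached to a Bailey pair whose exponents grow like $Aj^2$ with $A=\frac12$. We extend their theorem to every Bailey pair of theta type with $0<A<1$, and we determine the modular behavior for all $A>0$. Outside an explicit list of mixed mock modular cases, the function has depth exactly two if $A<1$, and it is not mock modular of any depth if $A>1$. A function of depth two in the family is a polynomial in mock modular forms if $A=\frac12$. Otherwise it is transcendental over the field generated by all mock modular forms and their derivatives.
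\end{abstract}

\maketitle

\section{Introduction and statement of results}

The smallest parts function of Andrews \cite{Aspt} is the first member of a large family. Garvan and Jennings-Shaffer \cite{GJS,JS} attached spt-functions to Bailey pairs $(\alpha_n,\beta_n)$ by summing $(q)_{n-1}^2\beta_nq^n$, where $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. Bailey's lemma converts these sums into Lambert series, to which the theory of Zwegers \cite{Zw} applies. If the same partitions are counted without their weights, then the summand becomes $(q)_{n-1}(q)_n\beta_nq^n$, and the modular behavior is much less uniform.

Ordinary partitions give a modular form. Andrews, Dixit, and Yee \cite{ADY} showed that partitions whose odd parts are below twice the smallest part give $P_\omega(q)=q\omega(q)$, where $\omega$ is the third order mock theta function. Andrews, Dixit, Schultz, and Yee \cite{ADSY} then asked for the modular behavior of the overpartition analogue
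\[
\bar P_\omega(q):=\sum_{n\ge1}\frac{(-q^{n+1};q)_n(-q^{2n+2};q^2)_\infty\,q^n}{(1-q^n)(q^{n+1};q)_n(q^{2n+2};q^2)_\infty}.
\]
Bringmann, Jennings-Shaffer, and Mahlburg \cite[Theorem 1.1]{BJM} answered this by proving that
\begin{equation}\label{E:BJM}
\bar P_\omega(q)+\frac14-\frac{\eta(4\tau)}{2\eta(2\tau)^2}
\end{equation}
has a modular completion of weight $1$, of the kind now called depth two. Here $\eta$ is Dedekind's function, and throughout $e(x):=e^{2\pi ix}$ and $q^x:=e(x\tau)$ for $\tau\in\HH$.

We solve the same problem for all Bailey pairs of the following kind. Let $A,B\in\Q$ with $A>0$, let $\chi:\Z\to\C$ be periodic, and put
\[
a_j:=\chi(j)q^{Aj^2+Bj},\qquad \theta:=\sum_{j\in\Z}a_j,\qquad \beta_n:=\sum_{|j|\le n}\frac{a_j}{(q)_{n-j}(q)_{n+j}}.
\]
With $\alpha_0:=a_0$ and $\alpha_n:=a_n+a_{-n}$, this is a Bailey pair relative to $1$. We say that it is of \emph{theta type} if $\theta$ is not identically zero, which we assume from now on. Define
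\[
P_\beta(q):=\frac1\theta\sum_{n\ge1}(q)_{n-1}(q)_n\beta_nq^n .
\]
The three examples above come from Slater's pairs B1 and C1 \cite{Sl} and from the finite Jacobi triple product identity:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
P_\beta&\beta_n&\chi(j)&A&B\\\hline
1/(q)_\infty-1&1/(q)_n&(-1)^j&3/2&1/2\\
P_\omega&1/((q)_n(q;q^2)_n)&\cos(\pi j/2)&3/4&1/2\\
\bar P_\omega&(-q;q^2)_n/(q)_{2n}&\cos(\pi j/2)&1/2&0
\end{array}
\]

\begin{theorem}\label{T:complete}
Suppose that $A<1$. If $B=0$, then
\[
P_\beta(q)+\frac{\arcsin\sqrt A}{\pi}-\frac{\chi(0)}{2\theta}
\]
is the holomorphic part of a function $\widehat P_\beta$ that transforms with weight $1$ under a congruence subgroup. For general $B$ the same holds for $q^{-\frac{B^2}{4A(1-A)}}(P_\beta+C_\beta)$, where $C_\beta$ is the explicit expression \eqref{E:C} in theta functions and Appell--Lerch sums.
\end{theorem}

Our second theorem shows that the restriction on $A$ is essential, and it gives the exact depth. Extend $\chi$ by zero to $\R$. For $A\ne1$ set
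\begin{equation}\label{E:psi}
\kappa:=1-A,\qquad b:=\frac{B}{2\kappa},\qquad \psi(t):=\frac{\chi(b+t)+\chi(b-t)}2\quad(t\in\R).
\end{equation}
Call the pair \emph{exceptional} if $A\in\{\frac14,\frac12,\frac34\}$, $2B\in\Z$, and $\psi$ has period $2$, where for $A=\frac14$ one may first subtract from $\psi$ a multiple of the function $t\mapsto(\frac{12}{3t})$ supported on $\frac13\Z$. We say that $P_\beta$ is \emph{mixed mock modular} if $\theta P_\beta$ is a linear combination of mixed mock modular forms, of possibly different weights, with coefficients that are rational functions of a root of $q$. Depth is defined in Section \ref{S:depth}, in a sense that is wider than the usual one.

\begin{theorem}\label{T:class}
If $A=1$, or $\psi=0$, or the pair is exceptional, then $P_\beta$ is mixed mock modular. In every other case the following hold.

\noindent\textnormal{i)} If $A<1$, then $P_\beta$ has depth exactly two.

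\noindent\textnormal{ii)} If $A=\frac12$, then $P_\beta$ is a quadratic polynomial in mock modular forms, with coefficients built from modular forms and powers of $q$. If $A<1$ and $A\neq\frac12$, then $P_\beta$ is transcendental over the field generated by all functions of depth at most one and all their derivatives.

\noindent\textnormal{iii)} If $A>1$, then $P_\beta$ is not of finite depth.
\end{theorem}

\begin{remarks}
(1) For $\bar P_\omega$ we have $\theta=\eta(2\tau)^2/\eta(4\tau)$, so Theorem \ref{T:complete} gives exactly \eqref{E:BJM}. Theorem \ref{T:That} shows further that $\theta^2\widehat P_\beta$ has weight $2$ and trivial multiplier on all of $\Gamma_0(4)$; a proper subgroup is used in \cite{BJM}. The constant $\frac14$ is an angle of a hyperbolic triangle, divided by $\pi$.

(2) The first two rows of the table have $\psi=0$. This explains why $P_\omega$ is simpler than $\bar P_\omega$. One step along the Bailey chain takes the first row to $\beta_n=\sum_{k}\frac{q^{k^2}}{(q)_k(q)_{n-k}}$, with $A=\frac52$ and $B=\frac12$. There part iii) applies.

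(3) For $K\ge2$, let $R_{K,n}(q)$ generate the partitions in an $n\times n$ box whose successive ranks are at most $K-2$ in absolute value. By \cite{ABBBFV}, $R_{K,n}(q)/(q)_{2n}$ is of theta type, with $a_{Kk}=(-1)^kq^{Kk^2}$ and $a_j=0$ for $K\nmid j$. Hence
\[
\frac{\eta(2K\tau)}{\eta(K\tau)^2}\left(\sum_{n\ge1}\frac{(q)_{n-1}(q)_nR_{K,n}(q)q^n}{(q)_{2n}}-\frac12\right)+\frac1\pi\arcsin\frac1{\sqrt K}
\]
has a completion of weight $1$. The case $K=2$ is \eqref{E:BJM}. For every $K\ge3$, this function satisfies no algebraic equation over the mock modular forms.
\end{remarks}

The proof in \cite{BJM} uses a factorization of a triple sum into Appell--Lerch sums. By Theorem \ref{T:class} ii), such a factorization does not exist in general. We instead integrate the Kudla--Millson theta function over a hyperbolic triangle. Funke \cite{Fu} obtained Zagier's class number series in this way from the modular triangle. Funke and Kudla \cite{FK} treated compact polygons and recovered the completions of Alexandrov, Banerjee, Manschot, and Pioline \cite{ABMP}. Our triangles have a vertex at a cusp, so we compute the integral directly. Other constructions of depth two forms appear in \cite{MMR}, where the examples are products of mock theta functions, and in \cite{BN2}.

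Section 2 collects definitions and known results. Section 3 reduces $P_\beta$ to a ternary indefinite theta series, which is completed in Section 4. Theorem \ref{T:class} is proved in Section 5 for $A<1$ and in Section 6 for $A>1$.

\section{Preliminaries}

\subsection{Mock modular forms and depth}\label{S:depth}
As in \cite{BN2}, we treat $\bar\tau$ as an independent variable $w$ in the lower half-plane. Put $V:=\frac{\tau-w}{2i}$, and let $\partial_V=-2i\partial_w$ be the derivative at fixed $\tau$. A holomorphic function $\widehat f(\tau,w)$ is determined by its restriction to $w=\bar\tau$, where $V$ equals $v:=\im\tau$. We call it \emph{modular of weight} $k\in\frac12\Z$ if $\widehat f/\eta(\tau)^{2k}$ is invariant under $(\tau,w)\mapsto(\gamma\tau,\gamma w)$ for all $\gamma$ in a subgroup of finite index in $\SL_2(\Z)$. The letter $\Gamma$ always denotes such a subgroup.

The Maass lowering operator is $V^2\partial_V$, and it lowers the weight by $2$. If $g$ is a modular form of weight $k$, then $V^kg(-w)$ has weight $-k$. For the completions constructed here, the \emph{holomorphic part} is $\lim_{V\to+\infty}\widehat f(\tau,\tau-2iV)$.

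The following is a special case of the surjectivity of the $\xi$-operator \cite[Theorem 3.7]{BF}.

\begin{lemma}\label{L:BF}
Let $k\in\{\frac12,\frac32\}$, and let $g$ be a linear combination of unary theta series of weight $2-k$. Then there is a mock modular form $h$ such that $\widehat h:=h+I$ is modular of weight $k$, where
\[
I(\tau,w):=-\int_0^\infty g(-w+2iy)(V+y)^{-k}\,dy .
\]
In particular, $\partial_V\widehat h=V^{-k}g(-w)$.
\end{lemma}

Let $\OO$ be the field of meromorphic functions on $\HH$ that continue meromorphically across all but finitely many points of $\R$. It contains all rational functions of roots of $q$, and it is stable under differentiation and under $\SL_2(\Z)$. A function on $\HH$ is \emph{periodic} if it has a period in $\N$.

\begin{definition}
Put $\MM_{-1}:=0$. For $n\ge0$, let $\MM_n$ be the $\OO[\eta,\eta^{-1}]$-module generated by the periodic meromorphic functions $f$ on $\HH$ such that $f\circ\gamma-f\in\MM_{n-1}$ for all $\gamma$ in some $\Gamma$. The elements of $\MM_n$ are said to have \emph{depth at most} $n$.
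\end{definition}

The ring $\MM_0$ contains all meromorphic modular forms and is stable under $\SL_2(\Z)$. Each $\MM_n$ is an $\MM_0$-module. Since $q^{B^2/4A}\theta$ is a modular form of weight $\frac12$, the function $\theta$ is a unit in $\MM_0$. The definition also shows that, for $f\in\MM_n$ and all $\gamma$ in some $\Gamma$,
\begin{equation}\label{E:finite}
f\circ\gamma\in\MM_n,\quad\text{and so}\quad f\circ\gamma=\sum_{i=1}^R r_iF_i\quad\text{with $r_i\in\OO$ and $F_i$ periodic.}
\end{equation}

Suppose that $\widehat f$ is modular and that
\begin{equation}\label{E:shape}
\widehat f(\tau,w)=f(\tau)+\sum_jf_j(\tau)I_j(\tau,w)
\end{equation}
with $f$ periodic, $f_j\in\MM_{n-1}$, and $I_j(\cdot,w)\in\OO$ for each $w$. Fixing $w$ in the transformation law gives $f\in\MM_n$. Completions of mock modular forms of depth $n$ in the usual sense (see \cite{BN2}) have the shape \eqref{E:shape}, with iterated Eichler integrals $I_j$ that are holomorphic for $\im\tau>\im w$. Thus $\MM_n$ contains all of these forms, and $\MM_1$ contains all mixed mock modular forms. Our negative results therefore hold in the usual sense as well.

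\subsection{Appell--Lerch sums and the Kudla--Millson theta function}
For $N\in\Z\setminus\{0\}$, let
\[
\ell_N=\ell_N(\tau):=q^{N^2}\frac{1+q^N}{1-q^N},\qquad\text{so that}\quad\ell_{-N}=-\ell_N .
\]
We use the following standard consequence of the work of Zwegers \cite{Zw,Zw2}. The Eisenstein series $E_2$ is counted as a mock modular form.

\begin{lemma}\label{L:Appell}
Let $C\in\Q$ and $\epsilon\in\{0,1\}$, and let $\chi_1$ be periodic. Then
$\sum_{N\neq0}\chi_1(N)N^\epsilon q^{(A-1)N^2+CN}\ell_N$
is a finite sum of rational powers of $q$ times mixed mock modular forms.
\end{lemma}

Indeed, split $N$ modulo a sufficiently divisible integer $L$. The resulting sums are Laurent coefficients, at torsion points, of the Appell function of level $2AL$ with modular variable $L\tau$. That function is a finite sum of theta functions times Zwegers' function $\mu$.

Now suppose that $0<\kappa<1$, and put $\sigma:=\sqrt\kappa$. Let $\mathcal S$ be the space of even functions on $\R$ that have period $L$ and are supported on $\frac1L\Z$ for some $L\in\N$. It contains the function in \eqref{E:psi}. For $\psi\in\mathcal S$, $\lambda=(N,M,t)\in\R^3$, and $z=x+iy\in\HH$, define
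\[
\phi(\lambda):=\begin{cases}\psi(t)&\text{if }N,M\in\Z,\\0&\text{otherwise,}\end{cases}\qquad
Q:=NM-\kappa t^2,\qquad p:=\frac{N|z|^2-2\sigma tx+M}{2y},\qquad R:=p^2-Q.
\]
One has $y\,\partial_xp=Nx-\sigma t$ and $y\,\partial_yp=Ny-p$. With respect to the hyperbolic metric it follows that
\begin{equation}\label{E:p}
|\nabla p|^2=R,\qquad \operatorname{div}\nabla p=2p,\qquad p^2+R=\frac{N^2y^2}2+(Nx-\sigma t)^2+\frac{(M+Nx^2-2\sigma tx)^2}{2y^2}.
\end{equation}
The Kudla--Millson theta function (see \cite{Fu}) is
\[
\Theta_\psi(\tau,w;z):=\sum_\lambda\phi(\lambda)k_V(\lambda,z)q^{Q},\qquad k_V:=\left(4Vp^2-\frac1{2\pi}\right)e^{-4\pi VR}.
\]
It converges because $q^Qe^{-4\pi VR}=e(p^2\tau-Rw)$. Put $\vartheta_\psi(\tau):=\sum_t\psi(t)q^{|\kappa|t^2}$.

\begin{lemma}\label{L:KM}
For $\gamma=\sm a*cd\in\SL_2(\Z)$, let $\psi^\gamma\in\mathcal S$ be determined by
$\vartheta_\psi(-\gamma\bar\tau)=\overline{\sqrt{c\tau+d}}\;\vartheta_{\psi^\gamma}(-\bar\tau)$.
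Then $\Theta_\psi(\gamma\tau,\gamma w;z)=\sqrt{c\tau+d}^{\,3}\,\Theta_{\psi^\gamma}(\tau,w;z)$.
\end{lemma}

For $w=\bar\tau$ this is the transformation law of Siegel theta functions \cite[Theorem 4.1]{Bo}, applied to the polynomial $p^2$. Both series transform with the same Weil representation, because the form $NM$ on $\Z^2$ is even and unimodular. The case of general $w$ follows by analytic continuation.

\subsection{Combinatorial results}
We need only Heine's transformation \cite[(III.2)]{GR}. For $|z|<1$ and $|c|<|y|$,
\begin{equation}\label{E:Heine}
\sum_{k\ge0}\frac{(x)_k(y)_k}{(c)_k(q)_k}z^k=\frac{(c/y)_\infty(yz)_\infty}{(c)_\infty(z)_\infty}\sum_{k\ge0}\frac{(xyz/c)_k(y)_k}{(yz)_k(q)_k}\left(\frac cy\right)^k .
\end{equation}

\section{Representation in terms of indefinite theta functions}

For $x\in\R$, define
\begin{equation}\label{E:D}
D(x)=D(x;\tau):=\frac12\sum_{N\ne0}\sgn(N-x)\ell_N .
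\end{equation}
This is the sum of $\ell_N$ over the positive integers $N\ge|x|$, where a term with $N=|x|$ is halved. Note that $\sum_{N\ge K}\ell_N=\sum_{N,M\ge K}q^{NM}$ for $K\in\N$. The use of \eqref{E:Heine} in the next proof follows \cite[Theorem 3.1]{BJM}.

\begin{theorem}\label{T:rep}
We have
\[
\theta P_\beta=\frac{\chi(0)-\theta}2+\sum_{j\in\Z}a_jq^{-j^2}D(j).
\]
\end{theorem}

\begin{proof}
Insert the definition of $\beta_n$ and interchange the absolutely convergent sums. The coefficient of $a_0$ is $\sum_{n\ge1}\frac{q^n}{1-q^n}=D(0)$. For $j\ge1$, the coefficient of $a_{\pm j}$ is
\[
\sum_{n\ge j}\frac{(q)_{n-1}(q)_nq^n}{(q)_{n-j}(q)_{n+j}}
=\frac{(q)_{j-1}(q)_jq^j}{(q)_{2j}}\sum_{k\ge0}\frac{(q^j)_k(q^{j+1})_k}{(q^{2j+1})_k(q)_k}q^k
=\sum_{k\ge0}\frac{q^{j(k+1)}}{1-q^{j+k+1}},
\]
by \eqref{E:Heine}. The last sum equals $q^{-j^2}\sum_{N>j,\,M\ge j}q^{NM}=q^{-j^2}D(j)-\frac12$.
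\end{proof}

For $A\ne1$ and $\psi\in\mathcal S$, set
\[
T_\psi(\tau):=\sum_t\psi(t)q^{-\kappa t^2}D(t)=\sum_{N\ge1}\ell_N\sums_{|t|\le N}\psi(t)q^{-\kappa t^2}.
\]
A star means that the terms at the endpoints are halved. Apart from boundary weights, $T_\psi$ is the sum of $\psi(t)q^{NM-\kappa t^2}$ over the cone $N,M\ge|t|$.

\begin{corollary}\label{C:rep}
If $A\ne1$, then
\begin{equation}\label{E:PT}
\theta P_\beta=q^{\kappa b^2}T_\psi+\frac{\chi(0)-\theta}2+\mathcal A_\beta,\qquad
\mathcal A_\beta:=\sum_{r\in\Z}\frac{\sgn(r)-\sgn(r+b)}2\sum_{N\ne0}a_{N-r}q^{-(N-r)^2}\ell_N .
\end{equation}
If $A=1$ or $\psi=0$, then $P_\beta$ is mixed mock modular.
\end{corollary}

\begin{proof}
Since $a_jq^{-j^2}=q^{\kappa b^2}\chi(j)q^{-\kappa(j-b)^2}$ and $D$ is even, we have $q^{\kappa b^2}T_\psi=\sum_ja_jq^{-j^2}D(j-b)$. Subtract this from Theorem \ref{T:rep}, use \eqref{E:D}, and put $r=N-j$. This gives \eqref{E:PT}. The sum over $r$ is finite, so Lemma \ref{L:Appell} applies to $\mathcal A_\beta$. This settles the case $\psi=0$.

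If $A=1$, then $a_jq^{-j^2}$ is a linear combination of sequences $x^j$, where $x$ is $q^B$ times a root of unity. The sum $\sum_jx^jD(j)$ equals $\frac{x+1}{2(x-1)}\sum_{N\ne0}x^N\ell_N$ if $x\ne1$, and $\sum_{N\ne0}N\ell_N$ if $x=1$. Lemma \ref{L:Appell} applies again.
\end{proof}

It therefore suffices to prove the remaining assertions of Theorem \ref{T:class} for $T_\psi$.

\section{Proof of Theorem \ref{T:complete}}

In this section and the next, $A<1$. Let
\[
\mathcal D:=\{z\in\HH:|x|\le\sigma,\ |z|\ge1\},\qquad
\widehat T_\psi(\tau,w):=\int_{\mathcal D}\Theta_\psi(\tau,w;z)\frac{dx\,dy}{y^2}.
\]
The triangle $\mathcal D$ has vertices $i\infty$ and $\pm\sigma+i\sqrt A$, and its two nonzero angles equal $\arcsin\sqrt A$. We also use the coordinates
\[
s:=N+M-2\kappa t,\qquad r:=N-t,\qquad r':=s-2AN
\]
on $\R^3$, in which $Q=\frac{s^2}{4A}-\kappa r^2-\frac{r'^2}{4A}$, and the series
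\[
\Sigma(\tau,\tau_1,\tau_2):=\sqrt{\frac\kappa A}\sum_\lambda\phi(\lambda)\,rr'\,e\!\left(\frac{s^2}{4A}\tau+\kappa r^2\tau_1+\frac{r'^2}{4A}\tau_2\right).
\]

\begin{theorem}\label{T:That}
The function $\widehat T_\psi$ is holomorphic in $(\tau,w)$ and has the following properties.

\noindent\textnormal{i)} For all $\gamma\in\SL_2(\Z)$, we have $\widehat T_\psi(\gamma\tau,\gamma w)=\sqrt{c\tau+d}^{\,3}\,\widehat T_{\psi^\gamma}(\tau,w)$.

\noindent\textnormal{ii)} Its holomorphic part is
\[
T^+_\psi:=T_\psi-\frac{\arccos\sqrt A}\pi\sum_{t\in\Z}\psi(t)q^{At^2}.
\]

\noindent\textnormal{iii)} There are linearly independent unary theta series $g_1,\dots,g_n$ of weight $\frac32$, unary theta series $\theta_{ij}$ of weight $\frac12$, and holomorphic functions $\mathcal B_i(\tau,w)$ such that
\begin{gather*}
\partial_V\widehat T_\psi=V^{-\frac12}\sum_ig_i(-w)\mathcal B_i-\frac{\sigma}{2\pi}V^{-\frac32}\vartheta_\psi(-w),\qquad
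\partial_V\mathcal B_i=V^{-\frac12}\sum_j\theta_{ij}(\tau)g_j(-w),\\
\sum_{i,j}\theta_{ij}(\tau)g_i(\tau_1)g_j(\tau_2)=\Sigma(\tau,\tau_1,\tau_2).
\end{gather*}
\end{theorem}

\begin{proof}
By \eqref{E:p}, the absolute values of the terms with $N\neq0$ have sum $O(e^{-\epsilon y^2})$ on $\mathcal D$, for some $\epsilon>0$. If $N=0$, then $p=\frac{M-2\sigma tx}{2y}$ and $R=p^2+\kappa t^2$. Poisson summation in $M$ shows that these terms add up to
\begin{equation}\label{E:N0}
-\frac{y^3}{V^{3/2}}\sum_t\psi(t)e(-\kappa t^2w)\sum_{k\ne0}k^2e^{-\pi k^2y^2/V}e(2k\sigma tx).
\end{equation}
Hence the integral converges locally uniformly in $(\tau,w)$, and i) follows from Lemma \ref{L:KM}.

For ii), fix $\tau$ and let $V\to+\infty$. The integral of \eqref{E:N0} over $\mathcal D$ is
\[
-\frac1{2\pi}\sum_t\psi(t)e(-\kappa t^2w)\int_{-\sigma}^\sigma\frac1{\sqrt V}\sum_{k\ne0}e^{-\pi k^2(1-x^2)/V}e(2k\sigma tx)\,dx .
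\]
The integrand is uniformly bounded, so only $t=0$ survives. For $t=0$ it tends to $(1-x^2)^{-1/2}$. The limit is therefore $-\frac{\psi(0)}\pi\arcsin\sigma=-\frac{\psi(0)}{\pi}\arccos\sqrt A$.

For $N\ne0$ we integrate term by term. On the set where $R\ge\frac A8$, the function $k_Vq^Q$ tends to zero and is $O((1+p^2)e^{-2\pi v(p^2+R)})$ uniformly in $V\geq v$. By dominated convergence, this set contributes nothing.

On the set where $R<\frac A8$, we have $Q>\frac A4$, because $p^2+R\ge\frac A2$ on $\mathcal D$. Moreover, \eqref{E:p} then bounds $\lambda$ by a polynomial in $Q$. Replacing $\lambda$ by $-\lambda$, we may take $N>0$ and double the result. Then $p=\sqrt Q\cosh\varrho$, where $\varrho$ is the distance from $z$ to $z_\lambda:=(\sigma t+i\sqrt Q)/N$. For large $V$ the function $k_V$ is positive, and its integral over the disc of radius $\varrho$ about $z_\lambda$ is
\[
1-\cosh(\varrho)\,e^{-4\pi VQ\sinh^2\varrho}.
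\]
So $k_V$ is a radial approximate identity of mass at most $1$, and we may take the limit termwise. The vector $\lambda$ contributes $\phi(\lambda)q^Q$ times $\frac1\pi$ times the angle of $\mathcal D$ at $z_\lambda$. Now $z_\lambda\in\mathcal D$ if and only if $|t|\le N\le M$. The sum over $M$ gives $\psi(t)q^{-\kappa t^2}$ times $\ell_N$ if $|t|<N$, and $\psi(t)q^{-\kappa t^2}$ times
\[
\sum_{M>N}q^{NM}+\frac{\arcsin\sqrt A}\pi q^{N^2}=\frac{\ell_N}2-\frac{\arccos\sqrt A}\pi q^{N^2}
\]
if $|t|=N$. This proves ii).

For iii), the identities \eqref{E:p} give $\partial_Vk_V=2\operatorname{div}(pe^{-4\pi VR}\nabla p)$. We sum over $\lambda$, apply the divergence theorem on $\mathcal D\cap\{y\le Y\}$, and let $Y\to\infty$. The summed vector field is invariant under $z\mapsto1/\bar z$, which exchanges $N$ and $M$. Hence there is no flux through the unit circle. On the line $y=Y$, only $N=0$ matters in the limit. The sum over $M$ is then a Riemann sum, and the flux tends to
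\[
-8\sigma\,\vartheta_\psi(-w)\int_\R p^2e^{-4\pi Vp^2}dp=-\frac\sigma{2\pi}V^{-\frac32}\vartheta_\psi(-w).
\]

The two vertical sides contribute equally, since $\psi$ is even. Put $m:=M-\kappa N+2\kappa r$ and $u:=Ny-m/y$. On $x=\sigma$ we have
\[
y\,\partial_xp=\sigma r,\qquad 2p=y\,\partial_yu,\qquad R=\kappa r^2+\tfrac14u^2,\qquad Q=Nm-\kappa r^2 .
\]
The total flux through these sides is thus $\sigma V^{-1/2}\sum_rr\,e(-\kappa r^2w)\mathcal B^{(r)}$, where
\[
\mathcal B^{(r)}:=\int_{\sqrt A}^\infty\sum_{N,M\in\Z}\psi(N-r)q^{Nm}\,2\sqrt V e^{-\pi Vu^2}\partial_yu\;dy .
\]
The $V$-derivative of $2\sqrt Ve^{-\pi Vu^2}\partial_yu$ is the $y$-derivative of $V^{-1/2}ue^{-\pi Vu^2}$. The sums formed from these two functions decay exponentially as $y\to\infty$. For $N=0$ this follows from Poisson summation, since both are then odd in $m$. At $y=\sqrt A$ we have $u=-r'/\sqrt A$, and also $Nm=\frac{s^2-r'^2}{4A}$. Therefore
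\[
\partial_V\mathcal B^{(r)}=\frac1{\sqrt{AV}}\sum_{N,M\in\Z}\psi(N-r)\,r'\,e\!\left(\frac{s^2\tau-r'^2w}{4A}\right).
\]
This sum is a finite sum of products of unary theta series, and $\mathcal B^{(r)}$ is periodic in $r$. We obtain iii) by choosing a basis $g_1,\dots,g_n$ among the finitely many theta series of weight $\frac32$ that occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:complete}]
Let $\widehat P_\beta:=\widehat T_\psi/(q^{B^2/4A}\theta)$. Like $P_\beta$, it may have poles at the zeros of $\theta$. Unary theta series are modular on congruence subgroups, so the transformation law follows from Theorem \ref{T:That} i). We have $\kappa b^2+\frac{B^2}{4A}=\frac{B^2}{4A(1-A)}$. Hence \eqref{E:PT} and Theorem \ref{T:That} ii) give the stated holomorphic part, with
\begin{equation}\label{E:C}
C_\beta:=\frac12-\frac1\theta\left(\frac{\chi(0)}2+\mathcal A_\beta+\frac{\arccos\sqrt A}\pi\,q^{\kappa b^2}\sum_{t\in\Z}\psi(t)q^{At^2}\right).
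\end{equation}
If $B=0$, then $\mathcal A_\beta=0$ and the last sum is $\theta$. Thus $C_\beta=\frac{\arcsin\sqrt A}\pi-\frac{\chi(0)}{2\theta}$.
\end{proof}

\section{Proof of Theorem \ref{T:class} for $A<1$}

\subsection{A criterion}
We first write the completion in terms of Eichler integrals. Apply Lemma \ref{L:BF} to $g_1,\dots,g_n$ and to $g_0:=-\frac\sigma{2\pi}\vartheta_\psi$, and call the results $\widehat h_i=h_i+I_i$. By Theorem \ref{T:That} iii), the functions $f_i:=\mathcal B_i-\sum_j\theta_{ij}\widehat h_j$ do not depend on $w$, and $\sum_if_i(\tau)V^{3/2}g_i(-w)$ is modular of weight $-\frac12$. Here and below, $i$ and $j$ run from $1$ to $n$ in sums. Since the $g_i$ are linearly independent, each $f_i$ is modular of weight $1$. The same construction for the $\psi^\gamma$ shows that $f_i$ grows at most exponentially at the cusps. Integrating in $V$ gives
\begin{equation}\label{E:iter}
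\widehat T_\psi=T_\psi^++I_0+\sum_if_iI_i+\sum_{i,j}\theta_{ij}\left(h_jI_i+I_{ij}\right),
\end{equation}
where
\[
I_{ij}(\tau,w):=-\int_0^\infty g_i(-w+2iy)\,I_j(\tau,w-2iy)\,(V+y)^{-\frac12}dy .
\]
This has the shape \eqref{E:shape}, so $T_\psi\in\MM_2$.

\begin{proposition}\label{P:crit}
If $\Sigma=0$, then $T_\psi$ is a sum of mixed mock modular forms; otherwise $T_\psi\notin\MM_1$. If $\Sigma$ is symmetric in $\tau_1$ and $\tau_2$, then $T_\psi$ is a polynomial of degree at most two in mock modular forms, with modular coefficients. If it is not symmetric, then $T_\psi$ is transcendental over the field $\mathcal L$ generated by the elements of $\MM_1$ and all their derivatives.
\end{proposition}

We need two lemmas. The first adapts Ostrowski's classical theorem on primitives \cite{Os} to a group action.

\begin{lemma}\label{L:Ost}
Let $\KK$ be a $\Gamma$-stable field of meromorphic functions on $\HH$ that contains all the $\Gamma$-invariant ones. Suppose that $H_i\circ\gamma-H_i\in\KK$ for $1\le i\le R$ and all $\gamma\in\Gamma$. If $1,H_1,\dots,H_R$ are linearly independent over $\KK$, then $H_1,\dots,H_R$ are algebraically independent over $\KK$.
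\end{lemma}

\begin{proof}
Let $\gamma$ act on $\KK[X_1,\dots,X_R]$ through the coefficients and by $X_i\mapsto X_i+H_i\circ\gamma-H_i$. Suppose that $F$ is a monic relation whose leading monomial is minimal in the graded lexicographic order. Then $\gamma F-F$ is a smaller relation, so $\gamma F=F$. Hence each $(\partial_iF)(H)$ is invariant and lies in $\KK$. By minimality, the relation $\partial_iF-(\partial_iF)(H)$ is zero. So $F$ is linear, a contradiction.
\end{proof}

\begin{lemma}\label{L:indep}
The functions $1$, $Y_0:=E_2/\eta^4$, and $Y_i:=h_i/\eta$ for $1\le i\le n$ are linearly independent over $\MM_0$.
\end{lemma}

\begin{proof}
For $\gamma=\sm a*cd$ with $c\ne0$ in a small enough $\Gamma$, we have
\[
Y_0\circ\gamma-Y_0=\frac{R_0}{\eta^4},\quad Y_i\circ\gamma-Y_i=\frac{R_i}\eta,\qquad R_0(\tau):=\frac{6c}{\pi i(c\tau+d)},\quad R_i(\tau):=I_i\left(\tau,-\frac dc\right).
\]
Let $m\to\infty$ through the multiples of a sufficiently divisible integer. Then
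\begin{equation}\label{E:blow}
\gamma(\tau+m)\to\frac ac,\qquad|\eta(\gamma(\tau+m))|\to\infty,\qquad Y_i(\gamma(\tau+m))\to Y_i(\tau)\quad(0\le i\le n).
\end{equation}

A nontrivial relation can be written as $\sum_\nu r_\nu\eta^{k_\nu}\,\mathbf c_\nu\cdot(1,Y_0,\dots,Y_n)=0$. Here $0\ne r_\nu\in\OO$, the $\mathbf c_\nu$ are vectors of $\Gamma$-invariant functions (after shrinking $\Gamma$), and those with equal $k_\nu$ are linearly independent over $\C$. The orbit $\Gamma\infty$ is dense in $\R$. So we can choose $\gamma$ with every $r_\nu$ regular and nonzero at $a/c$. Divide by the highest power of $\eta$ and take the limit \eqref{E:blow}. This gives a nontrivial relation $c_*+c_0Y_0+\sum_ic_iY_i=0$ with invariant coefficients.

Subtracting the $\gamma$-translate gives $c_0R_0\eta^{-3}+\sum_ic_iR_i=0$. Now apply \eqref{E:blow} with other elements of $\Gamma$. For fixed $\tau$ away from the poles of the coefficients, we find that $\sum_ic_i(\tau)R_i$ vanishes on a dense subset of $\R$, and hence identically. So $g:=\sum_ic_i(\tau)g_i$ satisfies $\int_0^\infty g(\frac dc+2iy)(V+y)^{-1/2}dy=0$ for all $V>0$. This integral is an iterated Laplace transform, so $g=0$. Hence $c_1,\dots,c_n$ vanish, and then so do $c_0$ and $c_*$, a contradiction.
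\end{proof}

\begin{proof}[Proof of Proposition \ref{P:crit}]
The series $\Sigma$ is zero, or symmetric, exactly when the matrix $(\theta_{ij})$ is. If it is symmetric, then
\[
\widehat T_\psi-\widehat h_0-\sum_if_i\widehat h_i-\frac12\sum_{i,j}\theta_{ij}\widehat h_i\widehat h_j
\]
is annihilated by $\partial_V$. It is therefore a weakly holomorphic modular form. Taking holomorphic parts proves the two positive assertions.

For the negative assertions, let $\KK$ be the field generated by $\MM_0$ and $E_2$. It is stable under $\SL_2(\Z)$ and under differentiation. Fix $w_0$, and put
\[
H_i:=\widehat h_i(\cdot,w_0)/\eta,\qquad W:=\widehat T_\psi(\cdot,w_0)/\eta^3,\qquad c_{ij}:=\theta_{ij}/\eta .
\]
By Lemmas \ref{L:Ost} and \ref{L:indep}, the functions $Y_0,\dots,Y_n$ are algebraically independent over the fraction field of $\MM_0$. Since $H_i-Y_i\in\MM_0$, the functions $1,H_1,\dots,H_n$ are linearly independent over $\KK$. For $\gamma$ in a small enough $\Gamma$, the $c_{ij}$ are invariant, and composing $H_i$ or $W$ with $\gamma$ replaces $w_0$ by $\gamma^{-1}w_0$. So \eqref{E:iter} gives $T_\psi-\eta^3W\in\MM_1$ and
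\begin{equation}\label{E:cocycle}
W\circ\gamma-W-\sum_{i,j}c_{ij}H_j\,(H_i\circ\gamma-H_i)\in\KK .
\end{equation}

The operator $\eta^{-4}\frac d{d\tau}$ commutes with a subgroup of finite index. Hence $\mathcal L$ is generated over $\KK$ by functions $H$ such that $H\circ\gamma-H\in\KK$ for all $\gamma$ in some $\Gamma$. Suppose that $T_\psi$ is algebraic over $\mathcal L$. Then we can extend $H_1,\dots,H_n$ to a list $H_1,\dots,H_R$ of such functions, with $1,H_1,\dots,H_R$ linearly independent over $\KK$ and with $W$ algebraic over $\KK(H_1,\dots,H_R)$. If $T_\psi\in\MM_1$, we can also arrange that $W$ is a polynomial of degree at most one in the $H_i$.

By Lemma \ref{L:Ost}, the $H_i$ are algebraically independent over $\KK$. The derivations $\partial_j:=\partial/\partial H_j$ commute with each other and with $\Gamma$. The same is true of their unique extensions to the meromorphic functions that are algebraic over $\KK(H_1,\dots,H_R)$. Applying $\partial_j$ to \eqref{E:cocycle} shows that $\partial_jW-\sum_ic_{ij}H_i$ is invariant, so it lies in $\KK$. Therefore $c_{ij}=\partial_i\partial_jW$. This matrix is symmetric, and it is zero if $T_\psi\in\MM_1$.
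\end{proof}

\subsection{Vanishing and symmetry of $\Sigma$}
Together with Proposition \ref{P:crit} and \eqref{E:PT}, the next result proves Theorem \ref{T:class} for $A<1$.

\begin{proposition}
Let $\psi$ be given by \eqref{E:psi}, and suppose that $\psi\ne0$. Then $\Sigma=0$ if and only if the pair is exceptional. Moreover, $\Sigma$ is symmetric if and only if $\Sigma=0$ or $A=\frac12$.
\end{proposition}

\begin{proof}
Consider the commuting involutions
\[
\iota\lambda:=\tfrac sA(1,1,1)-\lambda,\qquad \varsigma\lambda:=(N,\,M+4\kappa r,\,2N-t).
\]
They send $(s,r,r')$ to $(s,-r,-r')$ and to $(s,-r,r')$, respectively. Put $\Phi:=\phi+\phi\circ\iota$ and $\Psi:=\Phi-\Phi\circ\varsigma$. We may replace $\phi$ by $\frac14\Psi$ in the definition of $\Sigma$. Since $\phi$ is even, $\Psi$ is even in $s$ and odd in each of $r$ and $r'$. Thus $\Sigma=0$ if and only if $\Psi=0$. Likewise, $\Sigma$ is symmetric if and only if $\Psi\circ\rho=-\Psi$, where
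\[
\rho:(s,r,r')\longmapsto\left(s,\,-\frac{r'}{2\sqrt{A\kappa}},\,2\sqrt{A\kappa}\,r\right).
\]
Write $\delta:=M-N$. The function $\Phi$ is invariant under translation by $e_1:=(-1,1,0)$, and
\begin{equation}\label{E:supp}
\Phi(\lambda)\ne0\quad\text{implies}\quad\delta\in\Z\ \text{ and }\ r\in\Z\pm b .
\end{equation}

\emph{Step 1: $\Phi\neq0$.} If $2b\in\Z$, choose $t$ with $\psi(t)\ne0$. Then $2t\in\Z$ and $\Phi(0,2t,t)=2\psi(t)\neq0$. If $2b\notin\Z$, then $2\Phi(x,x,x-b)=\chi(x)+\chi(-x-\frac BA)$ for all real $x$. If this were always zero, the terms of $\theta$ would cancel in pairs, contrary to our standing assumption.

\emph{Step 2: vanishing.} Suppose that $\Psi=0$. The map $\varsigma$ changes $\delta$ by $4\kappa r$, and translation by $e_1$ changes $r$ by $-1$. So Step 1 and \eqref{E:supp} give $4\kappa(\Z\pm b)\subset\Z$. This says that $4A\in\Z$ and $2B\in\Z$.

Now assume these two conditions, and let $F(N,r):=\psi(N-r)-\psi(N+r)$. This function is odd in each variable. The function $\phi-\phi\circ\varsigma$ equals $F(N,r)$ if $N,M\in\Z$, and it is zero otherwise. So $\Psi=0$ if and only if, for all $N,M\in\Z$ and $r\in\frac1{4\kappa}\Z$,
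\begin{equation}\label{E:F}
F(N,r)=\begin{cases}F(N',r)&\text{if }N':=\frac sA-N\in\Z,\\0&\text{otherwise.}\end{cases}
\end{equation}
As $M$ varies, $N'$ runs through a coset of $\frac1A\Z$. For $A=\frac34$, some $N'$ is not an integer. For $A=\frac12$, an odd function cannot be a nonzero constant on a residue class modulo $2$. In both cases \eqref{E:F} is equivalent to $F(N,r)=0$ for all $N\in\Z$, which means that $\psi$ has period $2$.

For $A=\frac14$, we have $3r\in\Z$, and $N'$ runs through the class of $N+6r$ modulo $4$. Then \eqref{E:F} forces $F(\cdot,r)$ to have period $4$ on $\Z$. Hence $F(2,r)=0$, so $\psi$ has period $4$. Write $\psi=\psi_1+\psi_2$, where $\psi_1$ has period $2$ and $\psi_2(t+2)=-\psi_2(t)$. Then $F(N,r)=(1-(-1)^N)\psi_2(N-r)$, and \eqref{E:F} says exactly that $\psi_2(t)=0$ whenever $3t$ is even. The even functions $\psi_2$ with these properties are the multiples of $(\frac{12}{3t})$. This proves the first assertion.

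\emph{Step 3: symmetry.} If $A=\frac12$, then $r'=M-t$, and exchanging $N$ and $M$ shows that $\Sigma$ is symmetric. If $\sqrt{A\kappa}$ is irrational, then $\Psi$ and $\Psi\circ\rho$ have disjoint supports, so symmetry forces $\Psi=0$. It remains to show that $\Sigma$ is not symmetric when
\[
A=\frac{k^2}{k^2+l^2},\qquad k,l\in\N,\quad\gcd(k,l)=1,\quad kl>1 .
\]
Suppose that it is, so that
\begin{equation}\label{E:sym}
\Phi+\Phi\circ\rho=\Phi\circ\varsigma+\Phi\circ\varsigma\circ\rho .
\end{equation}
With $\xi:=\delta+2r$, the map $\rho$ sends $(s,\xi,\delta)$ to $(s,-\frac kl\delta,\frac lk\xi)$. In the coordinates $(N,M,t)$, let $e_2:=-(\frac lk,\frac lk,\frac lk+\frac kl)$. Then $\rho e_2=e_1$, $\rho e_1=-e_2$, $s(e_2)=0$, and $r(e_2)=\frac kl$. In particular, $\Phi\circ\rho$ is invariant under $e_2$.

The integer $k^2+l^2$ has a prime factor $\wp\ge5$. By \eqref{E:supp}, the two terms on the right of \eqref{E:sym} vanish unless $\delta+4\kappa r$ is integral at $\lambda$ and at $\rho\lambda$, respectively. Adding $e_1$ to $\lambda$ changes these two values by $2-4\kappa$ and by $-4\kappa k/l$. Both numbers have denominator divisible by $\wp$. So for any $\lambda\in\R^3$, and all integers $m$ outside at most four classes modulo $\wp$, the right side of \eqref{E:sym} vanishes at both $\lambda+me_1$ and $\lambda+e_2+me_1$. For such $m$,
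\[
\Phi(\lambda)=-\Phi(\rho(\lambda+me_1))=-\Phi(\rho(\lambda+e_2+me_1))=\Phi(\lambda+e_2).
\]
Thus $\Phi$ is invariant under $e_2$. The first equality then gives $\Phi=-\Phi\circ\rho$ everywhere.

If $k>1$, we can vary $M$ to find $\lambda$ with $\phi(\lambda)\ne0$ and $\frac sA\notin\frac1k\Z$. Then $\Phi(\lambda)=\phi(\lambda)\ne0$. However, neither $\lambda+e_2$ nor $\iota(\lambda+e_2)$ has an integral first coordinate, so $\Phi(\lambda+e_2)=0$. Hence $k=1$.

By Step 1 and \eqref{E:supp}, the set $\Z\pm b$ now contains a coset of $\frac1l\Z$. So $l=2$ and $\Z\pm b=\frac14+\frac12\Z$. Then $\xi\in\frac12+\Z$ on the support of $\Phi$. This support is stable under $\rho$, so $\delta$ is odd on it. For $N,M\in\Z$ and $t\in\frac14+\frac12\Z$, we have
\[
\Phi(N,M,t)=\psi(t)+\psi(5(N+M)-9t).
\]
Its vanishing for even $N+M$ gives $\psi(10m-9t)=-\psi(t)$ for all $m\in\Z$. So $\psi$ has period $10$, and $\Phi(N,M,t)=\psi(t)-\psi(t+5)$ for odd $N+M$. This changes sign under translation by $2e_2=-(4,4,5)$. Hence $\Phi$ vanishes on the support of $\phi$, and so everywhere. This contradicts Step 1.
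\end{proof}

\section{Proof of Theorem \ref{T:class} for $A>1$}

Let $\nu:=A-1>0$ and $\psi\ne0$, and write $T:=T_\psi$. We show that, along horocycles, $T$ transforms with weight $\frac32$ up to the sign of the lower left matrix entry. We then show that no function of finite depth can behave in this way. Such signs are familiar from false theta functions \cite{BN1} and from the series $D(0)=\sum_{N,M\ge1}q^{NM}$ \cite{BC}.

\begin{lemma}\label{L:m0}
The series $T$ has a term $C_0q^{m_0}$ with $C_0\ne0$ and $m_0\notin\{AJ^2:J\in\Z\}$.
\end{lemma}

\begin{proof}
Let $t_0\ge0$ be minimal with $\psi(t_0)\ne0$, and let $N_0:=\max(1,\lceil t_0\rceil)$. If $t_0<N_0$, then the leading exponent $N_0^2+\nu t_0^2$ lies strictly between $A(N_0-1)^2$ and $AN_0^2$. If $t_0=N_0$, then $T=\psi(t_0)q^{AN_0^2}(1+2q^{N_0}+\cdots)$, and we take $m_0=AN_0^2+N_0$.
\end{proof}

Choose $\Gamma$ on which $\vartheta_\psi/\eta$ is invariant and $\eta^2$ has weight $1$ with trivial multiplier. Let $L$ be any multiple of $24$ such that $\sm1L01\in\Gamma$, $LA\in\Z$, and $T$ has period $L$. For $\gamma\in\Gamma$, let $\varepsilon(\gamma)$ be the sign of its lower left entry. Whenever the limit exists, put
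\[
\Lambda_\gamma(f):=\lim_{n\to+\infty}\frac1{LC_0}\int_i^{i+L}f(\gamma(z+nL))\,\eta(z)^3e(-m_0z)\,dz .
\]

\begin{proposition}\label{P:horo}
Let $U:=T/\eta^3$. If $\gamma\in\Gamma$ and $\varepsilon(\gamma)\ne0$, then $\Lambda_\gamma(U)=\varepsilon(\gamma)$. Moreover, $U(\gamma(z+nL))=o(n)$ uniformly for $z\in[i,i+L]$.
\end{proposition}

\begin{proof}
Write $\varepsilon(\gamma)\gamma\sm1{nL}01=\sm a*cd$. Then $a$ and $c>0$ are fixed, and $d\to+\infty$. For $z\in[i,i+L]$, put
\[
j:=cz+d,\qquad\tau:=\gamma(z+nL)=\frac ac-\frac1{cj}=\frac ac-\frac1{cd}+\frac z{dj},\qquad\mu:=\frac{\eta(\tau)}{\eta(z)} .
\]
Thus $\mu^2=\varepsilon(\gamma)j$ and $\im\tau\asymp d^{-2}$. Implied constants may depend on $A$, $\psi$, $\gamma$, and $L$. We prove that
\begin{equation}\label{E:asym}
T(\tau)=j\mu\,T(z)+\sum_{J\ge0}E_J\,e(AJ^2z)+o\big(d^{3/2}\big),\qquad\sum_J|E_J|\ll d^{8/5},
\end{equation}
where the $E_J$ do not depend on $z$. This implies the proposition. Indeed, $U(\tau)\eta(z)^3=\mu^{-3}T(\tau)$, the factor $\mu^{-3}$ is independent of $z$ up to a relative error $O(1/d)$, and each $e((AJ^2-m_0)z)$ integrates to zero by Lemma \ref{L:m0}.

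\emph{Step 1: incomplete theta sums.} Let $G(X;\tau):=\sum^*_{|t|\le X}\psi(t)q^{\nu t^2}$. We claim that $G(Nd;\tau)\ll N\sqrt d$ for all $N\in\N$, and that for fixed $N$
\begin{equation}\label{E:G}
G(Nd;\tau)=\mu\,G(N;z)+o\big(\sqrt d\big).
\end{equation}
The measure with mass $\psi(t)e(\nu at^2/c)$ at $t$ is even and periodic. Write its Fourier series as $\sum_u\psi_1(u)e(2\nu ut/c)$, where $\psi_1$ is even, bounded, and supported on a lattice. Put
\[
\mathcal I_u(X):=\int_{-X}^Xe\!\left(\frac\nu c\left(2ut-\frac{t^2}d\right)\right)e\!\left(\frac{\nu t^2z}{dj}\right)dt,\qquad\text{so that}\quad
\mathcal I_u(\infty)=\sqrt{\frac{cj}{2i\nu}}\;e\!\left(\frac{\nu u^2j}c\right).
\]
Poisson summation gives $\vartheta_\psi(\tau)=\sum_u\psi_1(u)\mathcal I_u(\infty)$. Comparing coefficients with $\vartheta_\psi(\tau)=\mu\vartheta_\psi(z)$, we obtain
\[
\psi_1(u)\mathcal I_u(\infty)=\mu\,\psi(u)e(\nu u^2z).
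\]
The amplitude $e(\nu t^2z/(dj))$ has uniformly bounded variation. So van der Corput's truncated Poisson formula \cite[Proposition 8.7]{IK} and partial summation give
\[
G(Nd;\tau)=\sum_{|u|\le N+1}\psi_1(u)\mathcal I_u(Nd)+O(\log(N+2)).
\]
Each integral is $O(\sqrt d)$ by the second derivative test. Its stationary point is $t=ud$. After scaling $t$ by $d$, stationary phase shows that $\mathcal I_u(Nd)/\mathcal I_u(\infty)$ tends to $1$, $\frac12$, or $0$ according as $|u|<N$, $|u|=N$, or $|u|>N$. This proves the claim.

\emph{Step 2: negligible terms.} We have $|1-q^N|\ge\frac1c|1-e(-N/j)|$, and $|N-kj|\ge1$ for all $N\in\N$ and $k\in\Z$. Hence
\[
|1-q^N|^{-1}\ll\frac d{1+\operatorname{dist}(N,\Z\re j)},\qquad\text{so}\qquad D(t;\tau)\ll d\log d
\]
uniformly in $t$. Let $\epsilon:=\frac1{100}$, and let $\Delta$ be the distance from $t/d$ to $\Z$. In $T(\tau)=\sum_t\psi(t)q^{\nu t^2}D(t;\tau)$, the terms with $|t|>d^{1+\epsilon}$ or $\Delta<d^{-11/20}$ contribute $O(d^{29/20+\epsilon}\log d)=o(d^{3/2})$. We discard them.

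\emph{Step 3: transformation of $D$.} For each remaining $t$, the function $D(t;\tau)$ is an average of at most two sums $\sum_{N\ge K}\frac{q^{NK}}{1-q^N}$, with $K\in\N$ and $0\le K-|t|\le1$. Let $J:=\lceil|t|/d\rceil$ and $x_0:=K-\frac12$. For $h$ modulo $c$, define
\[
F_h(x):=\frac{e(KX)}{1-e(X)}\cdot\frac{e(JY)}{c\,(e(Y)-1)},\qquad X:=\frac{ah}c-\frac x{cj},\quad Y:=\frac{x-h}c .
\]
To the right of the line $\re x=x_0$, its poles are the integers $N\ge K$ with $N\equiv h\pmod c$, and the points $kj$ with $k\ge J$ and $k\equiv ah\pmod c$. Since $ad\equiv1\pmod c$, the residues of $2\pi iF_h$ at these points are
\[
\frac{q^{NK}}{1-q^N}\qquad\text{and}\qquad-j\,\frac{e(kJz)}{1-e(kz)} .
\]
Away from the poles, $\log|F_h|$ is, up to a bounded term, linear on each sector between the rays through $-i$, $1$, $j$, and $i$. It decreases along each of these four rays; for $\pm i$ this uses $J-1<\re(K/j)<J$. So we may close the contour to the right. Summing over $h$ gives
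\[
\sum_{N\ge K}\frac{q^{NK}}{1-q^N}=j\,D\!\left(\frac td;z\right)+e\!\left(-\frac{Kx_0}{cj}\right)\mathcal R(z),\qquad
\mathcal R(z):=e\!\left(\frac{Kx_0}{cj}\right)\sum_h\int_{x_0+i\infty}^{x_0-i\infty}F_h(x)\,dx .
\]

We bound $\mathcal R$ on the whole disc $|z|\le d^{2/5}$. On this disc, $K/j$ and $x_0/\re j$ both equal $|t|/d+O(d^{\epsilon-3/5})=|t|/d+o(\Delta)$. For $x=x_0+iy$ it follows that $|1-e(X)|\gg\Delta$, and we also have $|e(Y)-1|\gg\max(1,e^{-2\pi y/c})$. The numerator of $e(Kx_0/(cj))F_h$ has modulus $\exp(-\frac{2\pi y}c\re(J-K/j))$. So the integrand is $O(\Delta^{-1}e^{-\Delta|y|/c})$. Hence $\mathcal R$ is holomorphic and $O(\Delta^{-2})$ on the disc. By Cauchy's estimate, $\mathcal R(z)=\mathcal R(0)+O(\Delta^{-2}d^{-2/5})$ on $[i,i+L]$.

\emph{Step 4: summation over $t$.} In the main terms we restore the discarded values of $t$, at a cost of $o(d^{3/2})$. By Step 1 and dominated convergence, the main terms then add up to
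\[
j\sum_t\psi(t)q^{\nu t^2}D\!\left(\frac td;z\right)=j\sum_{N\ge1}\ell_N(z)\,G(Nd;\tau)=j\mu\,T(z)+o\big(d^{3/2}\big).
\]
For $\Delta_0\geq d^{-11/20}$, the sum of $\Delta^{-2}$ over the terms with $\Delta\ge\Delta_0$ is $O(d^{1+\epsilon}/\Delta_0)$. So the remainders with $\Delta>d^{-9/20}$ contribute $o(d^{3/2})$. For the others, let $J_0$ be the integer nearest to $|t|/d$. Up to a unimodular factor independent of $z$, the product $q^{\nu t^2}e(-Kx_0/(cj))$ equals
\[
e\!\left(\frac{(\nu t^2+Kx_0)z}{dj}\right)=e(AJ_0^2z)+O\big(d^{\epsilon-9/20}\big).
\]
Each such remainder is therefore a constant of size $O(\Delta^{-2})$ times $e(AJ_0^2z)$, plus $O(\Delta^{-2}d^{-2/5})$. The absolute values of the constants have sum $O(d^{31/20+\epsilon})$, and the errors have sum $O(d^{23/20+\epsilon})$. This proves \eqref{E:asym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class} \textnormal{iii)}]
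Suppose that $P_\beta$ has finite depth. By \eqref{E:PT}, so does $U$. By \eqref{E:finite}, there is a $\gamma_0\in\Gamma$ with $\varepsilon(\gamma_0)=1$ such that
\[
F:=U\circ\gamma_0=\sum_{i=1}^Rr_iF_i,\qquad r_i\in\OO,\quad F_i\text{ periodic}.
\]
Choose $L$ so that it is also a period of every $F_i$. Among such representations with $L$-periodic $F_i$, take $R$ minimal. Then the $r_i$ are linearly independent over the $L$-periodic elements of $\OO$. So their Casorati matrix $(r_i(\tau+kL))$, with $0\le k<R$, is invertible over the field $\OO$. Its inverse gives
\[
F_i(\tau)=\sum_{k=0}^{R-1}p_{ik}(\tau)F(\tau+kL),\qquad p_{ik}\in\OO,
\]
and the functions $p_i:=\sum_kp_{ik}$ satisfy $\sum_ir_ip_i=1$.

Let $\gamma\in\Gamma$ be such that $x:=\gamma\infty$ is real, $|x|$ is large, and every $p_{ik}$ is regular at $x$. Then $\varepsilon(\gamma_0\sm1{kL}01\gamma)=\varepsilon(\gamma)\sgn(x)$ for $0\le k<R$. Also $p_{ik}(\gamma(z+nL))=p_{ik}(x)+O(1/n)$. So Proposition \ref{P:horo} gives
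\[
\Lambda_\gamma(F_i)=\varepsilon(\gamma)\sgn(x)\,p_i(x).
\]
Since $F_i$ has period $L$, the left side is unchanged when $\gamma$ is replaced by $\sm1{mL}01\gamma$. Hence
\[
\sgn(x)\,p_i(x)=\sgn(x+mL)\,p_i(x+mL)
\]
whenever $x$ and $x+mL$ both satisfy the conditions above. Such points are dense in $\R$ outside a bounded interval. Taking $m=1$ and $x>0$, the identity theorem shows that $p_i$ has period $L$ on $\HH$. Taking $x>0>x+mL$ then gives $p_i(x)=-p_i(x)$. So every $p_i$ is zero, which contradicts $\sum_ir_ip_i=1$.
\end{proof}

\end{document}
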